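\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lt}{\widetilde{\mathcal{L}}_{\alpha}}
\newcommand{\wick}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{LOOP CUMULANTS AND RENORMALIZED POWERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Le Jan's theorem on the renormalized powers of the
occupation field of planar Brownian loops, after a correction of its
counterterms which we show to be necessary.
\end{abstract}

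\section{Introduction}

The aim of this note is to construct the renormalized powers of the occupation
field of planar Brownian loops by one computation of cumulants. The Poisson
ensembles $\mathcal{L}_{\alpha}$ of these loops go back to \cite{Sym} and were
defined in \cite{LW}. Their centered occupation field was studied by Le Jan in
\cite{LJ} (see also \cite{LJ2}). The main theorem of \cite{LJ}, in the section
on renormalized powers, asserts that certain Laguerre polynomials $Q_{k}$ of the
circle averages of this field converge in $L^{2}$, once integrated against a
test function. The limits are orthogonal fields with covariance
$\frac{\alpha(\alpha+1)\cdots(\alpha+k-1)}{k!}G^{2k}$, where $G$ is the Green
function. They are then identified with Wick powers of the free field when
$2\alpha$ is an integer.

This theorem is false as printed (we refer to the arXiv text), and what we prove
is its corrected form. A circle average is not a centered gamma variable. As a
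result the mean of $Q_{2}$ tends to $\alpha/24$ instead of $0$, and the mean of
$Q_{k}$ diverges for $k\geq3$. We change the deterministic lower order
coefficients of the polynomials and nothing else. All the conclusions then hold,
for all $\alpha>0$ and all $k$, with the same domains, circle averages and test
functions. The same proof gives convergence in every $L^{p}$, a rate, and all
joint moments. It also determines the behaviour of the uncorrected polynomials.

The argument of \cite{LJ} expands moments into permanents, estimates the effect
of replacing their Green functions one by one, and cancels the divergences
through identities counting coloured configurations. The closest later work is
the memoir \cite{LMR} of Le Jan, Marcus and Rosen, which follows \cite{Dy} and
\cite{MR}. It constructs such powers for a class of L\'{e}vy processes and for
singular test measures, a setting we do not treat. Its counterterms are defined
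recursively from integrals along chains and circuits, and its proof is an
induction on the degree with a classification of permutations and Fourier
estimates of the error terms.

Here we divide the generating function of the $Q_{k}$ by its expectation and
take logarithms. The cycles of Green functions which stay on one circle then
cancel exactly. Any other cycle can be cut where it changes circle and
integrated one variable at a time, and the sum of these cycles is the logarithm
of a determinant, of size two for the $L^{2}$ statement. No induction on the
degree and no enumeration is left. The Laguerre generating function, the two
point formula on a finite graph which serves as a model, the cutoff at distance
$\sqrt{\eps}$ and the use of dyadic radii all come from \cite{LJ}. Dividing an
exponential by its mean is the usual way to define Appell polynomials (cf.\
\cite{AT}), and generating functions for counterterms appear in \cite{LMR} and
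\cite{Ro}.

Section 2 constructs the circle averages, so that no result of \cite{LJ} or
\cite{LMR} is needed. Section 3 defines the polynomials and explains the
correction. The theorem is proved in Section 4.

\section{The occupation field}

Notations: $D$ is an open subset of the plane in which Brownian motion, killed
at the boundary, is transient, with transition density $p_{t}$ and Green
function $G\geq0$. Classically,
\[
G(y,z)=-\frac{1}{\pi}\log|y-z|+g(y,z),
\]
with $g$ smooth and symmetric on $D\times D$. We write $\pi_{\eps}^{x}$ for the
uniform probability on the circle with center $x$ and radius $\eps$, and
$\sigma_{\eps}^{x}=\iint G\,d\pi_{\eps}^{x}\,d\pi_{\eps}^{x}$. For $n\geq2$, the
\textsl{cycle integrals} are
\[
c(\chi_{1},\ldots,\chi_{n})=\int G(y_{1},y_{2})G(y_{2},y_{3})\cdots
G(y_{n},y_{1})\prod_{j}\chi_{j}(dy_{j}),
\]
and $c_{n}(\chi)=c(\chi,\ldots,\chi)$. A function $f$ is identified with the
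measure $f(x)dx$.

Centers range over a compact set $S\subset D$ and $\eps$ is small. All bounds
are uniform in the centers, and $O^{\ast}(a)$ stands for a quantity bounded by
$Ca|\log\eps|^{C}$ for some constant $C$. Generating functions are formal power
series. Expectations and bounds apply to each coefficient separately.

\subsection{The Green function on small circles}

\begin{lemma}
\label{green}
\begin{enumerate}
\item[a)] For $y,z$ on the circle carrying $\pi_{\eps}^{x}$,
\[
G(y,z)=\sigma_{\eps}^{x}-\frac{1}{\pi}\log\frac{|y-z|}{\eps}+O(\eps),\qquad
\int G(y,z)\,\pi_{\eps}^{x}(dz)=\sigma_{\eps}^{x}+O(\eps).
\]
\item[b)] If $|x-x'|\geq\sqrt{\eps}$, $|y-x|\leq\eps$ and $|z-x'|\leq\eps$, then
$G(y,z)=G(x,x')+O(\sqrt{\eps})$.
\item[c)] For $q\geq1$, $\int G(y,z)^{q}\,\pi_{\eps}^{x}(dy)=O(|\log\eps|^{q})$,
uniformly for $z$ in a compact subset of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
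For a), use $g(y,z)=g(x,x)+O(\eps)$ and
$\int_{0}^{2\pi}\log|1-e^{i\theta}|\,d\theta=0$, which also give
$\sigma_{\eps}^{x}=\frac{1}{\pi}|\log\eps|+g(x,x)+O(\eps)$. For b), note that
$|y-z|/|x-x'|=1+O(\sqrt{\eps})$. For c), let $z^{\ast}$ be a point of the circle
nearest to $z$. Then $2|y-z|\geq|y-z^{\ast}|=\eps|1-e^{i\theta}|$ with $\theta$
uniform, and all powers of $\log|1-e^{i\theta}|$ are integrable.
\end{proof}

\subsection{Cumulants}\label{cumul}

The ensemble $\mathcal{L}_{\alpha}$ is the Poisson process with intensity
$\alpha\mu$, where $\mu=\int_{D}dx\int_{0}^{\infty}\frac{dt}{t}\,
\mathbb{P}_{t}^{x,x}$ and $\mathbb{P}_{t}^{x,x}$ is the bridge measure of mass
$p_{t}(x,x)$. For $f\in C_{c}(D)$, let $\langle\widehat{l},f\rangle$ be the time
integral of $f$ along the loop $l$. For $n\geq2$, with $y_{n+1}=y_{1}$,
\[
\mu(\langle\widehat{l},f\rangle^{n})=n!\int\frac{v_{n}}{v_{1}+\cdots+v_{n}}
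\prod_{j=1}^{n}p_{v_{j}}(y_{j},y_{j+1})f(y_{j})\,dy_{j}\,dv_{j}
=(n-1)!\,c_{n}(f).
\]
Here the $v_{j}$ are the gaps between $n$ ordered times on the loop, $v_{n}$
being the gap which contains the base point, and cyclic symmetry allows us to
replace the fraction by $1/n$. The integrals converge absolutely by H\"{o}lder's
inequality.

The centered occupation field $\langle\Lt,f\rangle$ is the compensated sum of
the $\langle\widehat{l},f\rangle$ over $\mathcal{L}_{\alpha}$. By Campbell's
formula \cite{King}, its cumulant of order $n\geq2$ is
$\alpha\mu(\langle\widehat{l},f\rangle^{n})$. Thus, for $\chi=f$,
\begin{equation}
\log\E\,e^{u\langle\Lt,\chi\rangle}
=\alpha\sum_{n\geq2}\frac{u^{n}}{n}\,c_{n}(\chi). \label{cum}
\end{equation}

Let $\mathcal{M}$ be the linear span of $C_{c}(D)$ and the circle measures. To
extend the field to $\mathcal{M}$, consider a product of factors
$G(y_{i}+a,y_{j}+b)$, $i\neq j$, each with its own small shifts $a,b$. Its
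integral against measures $\chi_{j}(dy_{j})$ of $\mathcal{M}$ is
\textsl{continuous in the shifts}. Indeed, when the shifts converge, the
integrand converges almost everywhere, and it stays bounded in $L^{2}$ by
H\"{o}lder's inequality and the proof of Lemma \ref{green} c).

Hence, if $\rho_{\eta}$ is a smooth probability density supported in the disc
of radius $\eta$ and $\chi\in\mathcal{M}$, then
$c(\chi\ast\rho_{\eta_{1}},\ldots,\chi\ast\rho_{\eta_{n}})\to c_{n}(\chi)$ as
the $\eta_{j}$ tend to $0$. By (\ref{cum}), the variables
$\langle\Lt,\chi\ast\rho_{\eta}\rangle$ are Cauchy in $L^{2}$ and bounded in
every $L^{p}$. Their limit $\langle\Lt,\chi\rangle$ is linear in $\chi$ and
satisfies (\ref{cum}). For the same reason the circle average
\[
X_{\eps}^{x}=\langle\Lt,\pi_{\eps}^{x}\rangle
\]
is continuous in $x$ in every $L^{p}$, so that its polynomials can be integrated
in $x$.

\section{Polynomials of the circle averages}

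\subsection{Definition}

Set $\sigma=\sigma_{\eps}^{x}$ and
\[
u=\frac{t}{1+\sigma t},\qquad\text{that is}\qquad t=\frac{u}{1-\sigma u}.
\]
The polynomials used in \cite{LJ} are
$Q_{k}^{\alpha,\sigma}(w)=(-\sigma)^{k}L_{k}^{(\alpha-1)}(\alpha+w/\sigma)$,
where $L_{k}^{(\alpha-1)}$ is the Laguerre polynomial. Equivalently,
\begin{equation}
\sum_{k\geq0}t^{k}Q_{k}^{\alpha,\sigma}(w)
=\frac{e^{u(w+\alpha\sigma)}}{(1+\sigma t)^{\alpha}}
=\exp\Big(uw-\alpha\sum_{n\geq2}\frac{u^{n}}{n}\,\sigma^{n}\Big). \label{Q}
\end{equation}
The correction consists in writing $c_{n}(\pi_{\eps}^{x})$ for $\sigma^{n}$ in
the last sum. For a Dirac mass on a finite graph these two numbers would be
equal.

\begin{definition}
The polynomials $R_{k}=R_{k,\eps}^{x}$ are given by
\begin{equation}
\sum_{k\geq0}t^{k}R_{k}(w)
=\exp\Big(uw-\alpha\sum_{n\geq2}\frac{u^{n}}{n}\,c_{n}(\pi_{\eps}^{x})\Big)
=\frac{e^{uw}}{\E\,e^{uX_{\eps}^{x}}}. \label{R}
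\end{equation}
\end{definition}

Both $Q_{k}$ and $R_{k}$ have leading term $w^{k}/k!$. We have $Q_{1}=R_{1}=w$
and
\[
Q_{2}=\tfrac12\big(w^{2}-2\sigma w-\alpha\sigma^{2}\big),\qquad
R_{2}=\tfrac12\big(w^{2}-2\sigma w-\alpha c_{2}(\pi_{\eps}^{x})\big).
\]
In general, set $m_{k}=m_{k,\eps}(x)=\E\,Q_{k}^{\alpha,\sigma}(X_{\eps}^{x})$.
Then (\ref{cum}), (\ref{Q}) and (\ref{R}) give
\begin{equation}
\sum_{k\geq0}m_{k}t^{k}=\exp\Big(\alpha\sum_{n\geq2}\frac{u^{n}}{n}
\big(c_{n}(\pi_{\eps}^{x})-\sigma^{n}\big)\Big),\qquad
Q_{k}=\sum_{j=0}^{k}m_{j}R_{k-j}. \label{QR}
\end{equation}

\subsection{Necessity of the correction}

This subsection is not used in the proof of the theorem. Observe that $m_{2}$ is
$\alpha/2$ times the variance of $G$ under
$\pi_{\eps}^{x}\otimes\pi_{\eps}^{x}$. Shrinking the circle adds a constant to
the logarithm, and this does not reduce its variance. More precisely:

\begin{proposition}
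\label{mean}
For $k\geq2$, as $\eps\to0$ and uniformly in $x\in S$,
\[
m_{k,\eps}(x)\sim\frac{\alpha(k-1)}{24}\,(-\sigma_{\eps}^{x})^{k-2}.
\]
In particular, if $k\geq3$ and $f\in C_{c}(D)$ has nonzero integral, then
$\int f(x)Q_{k}^{\alpha,\sigma_{\eps}^{x}}(X_{\eps}^{x})\,dx$ is unbounded in
$L^{1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{green} a), $G$ agrees on the circle, up to $O(\eps)$, with the
convolution kernel
\[
\sigma-\frac{1}{\pi}\log|1-e^{i\theta}|
=\sigma+\sum_{j\neq0}\frac{e^{ij\theta}}{2\pi|j|}.
\]
The $n$-th cycle integral of this kernel is the sum of the $n$-th powers of its
Fourier coefficients. Bounding the error by H\"{o}lder's inequality, we get
\begin{equation}
c_{n}(\pi_{\eps}^{x})=\sigma^{n}+\frac{2\zeta(n)}{(2\pi)^{n}}+O^{\ast}(\eps).
\label{zeta}
\end{equation}
For $n=2$ the middle term is $1/12$. So the exponential in (\ref{QR}), as a
series in $u$, has bounded coefficients and begins with
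$1+(\frac{\alpha}{24}+o(1))u^{2}$. Finally, the coefficient of $t^{k}$ in
$u^{n}$ is $\binom{k-1}{n-1}(-\sigma)^{k-n}$, and
$\sigma\sim\frac{1}{\pi}|\log\eps|$.
\end{proof}

\section{Renormalized powers}

\begin{theorem}
\label{main}
Let $\alpha>0$, $k\geq0$ and $f\in C_{c}(D)$. As $\eps\to0$,
\[
Z_{k,\eps}(f)=\int f(x)\,R_{k,\eps}^{x}(X_{\eps}^{x})\,dx
\]
has a limit $\langle\Lt^{k},f\rangle$ in $L^{2}$, and in fact in every $L^{p}$,
$p<\infty$. For $l\geq0$ and $h\in C_{c}(D)$,
\[
\E\big(\langle\Lt^{k},f\rangle\langle\Lt^{l},h\rangle\big)
=\delta_{k,l}\,\frac{\alpha(\alpha+1)\cdots(\alpha+k-1)}{k!}
\iint G(x,y)^{2k}f(x)h(y)\,dx\,dy.
\]
\end{theorem}

\begin{proof}
Take $r$ circles, with centers $x_{i}\in S$ and radii
$\eps_{i}\in[\eps/2,\eps]$. (The case $r=2$ is enough for the $L^{2}$
statement.) Denote by $\pi_{i},\sigma_{i},X_{i}$ the corresponding objects, and
set $u_{i}=t_{i}/(1+\sigma_{i}t_{i})$. By (\ref{R}), the moments
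$\E\prod_{i}R_{k_{i},\eps_{i}}^{x_{i}}(X_{i})$ are the coefficients of
\[
F(t_{1},\ldots,t_{r})=\frac{\E\,e^{\sum_{i}u_{i}X_{i}}}{\prod_{i}\E\,e^{u_{i}X_{i}}}.
\]
Apply (\ref{cum}) to $\sum_{i}u_{i}\pi_{i}$ and to each $\pi_{i}$. The
denominator removes exactly the cycles which stay on one circle:
\begin{equation}
\log F=\alpha\sum_{n\geq2}\frac{1}{n}
\sum_{\substack{i_{1},\ldots,i_{n}\\ \text{not all equal}}}
u_{i_{1}}\cdots u_{i_{n}}\,c(\pi_{i_{1}},\ldots,\pi_{i_{n}}). \label{logF}
\end{equation}
Each coefficient of $F$ is therefore a fixed polynomial in the $\sigma_{i}$ and
in finitely many of these cycle integrals. By H\"{o}lder's inequality and Lemma
\ref{green} c), all of them are $O^{\ast}(1)$. Hence $F=O^{\ast}(1)$, wherever
the centers lie.

Suppose now that the centers are at distance at least $\sqrt{\eps}$ from each
other. Let $\Sigma,U,T$ be the diagonal matrices with entries
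$\sigma_{i},u_{i},t_{i}$. Let $B_{ij}=G(x_{i},x_{j})$ for $i\neq j$, $B_{ii}=0$,
and $A=\Sigma+B$. The entries of $A$ are $O^{\ast}(1)$. By Lemma \ref{green} a)
and b), for all $i,j$ and all $y$ on the $i$-th circle,
\begin{equation}
\int G(y,z)\,\pi_{j}(dz)=A_{ij}+O(\sqrt{\eps}). \label{step}
\end{equation}
A cycle in (\ref{logF}) changes circle somewhere, so after a rotation we may
assume $i_{n}\neq i_{1}$. Then $G(y_{n},y_{1})=A_{i_{n}i_{1}}+O(\sqrt{\eps})$
uniformly, by Lemma \ref{green} b). Take this factor out, and integrate
$y_{n},y_{n-1},\ldots,y_{2}$ in turn by (\ref{step}). Since $G\geq0$, we obtain,
with $i_{n+1}=i_{1}$,
\[
c(\pi_{i_{1}},\ldots,\pi_{i_{n}})
=\prod_{j=1}^{n}\big(A_{i_{j}i_{j+1}}+O(\sqrt{\eps})\big)
=\prod_{j=1}^{n}A_{i_{j}i_{j+1}}+O^{\ast}(\sqrt{\eps}).
\]
Up to $O^{\ast}(\sqrt{\eps})$, the series (\ref{logF}) is thus equal to
\begin{align*}
\alpha\sum_{n\geq1}\frac{\Tr\big((UA)^{n}\big)-\Tr\big((U\Sigma)^{n}\big)}{n}
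&=-\alpha\log\frac{\det(I-U\Sigma-UB)}{\det(I-U\Sigma)}\\
&=-\alpha\log\det(I-TB),
\end{align*}
because $(I-U\Sigma)^{-1}U=T$. The $\sigma_{i}$ have disappeared, and
\[
F=\det(I-TB)^{-\alpha}+O^{\ast}(\sqrt{\eps}).
\]

Let $\Phi(x_{1},\ldots,x_{r})$ be the coefficient of
$t_{1}^{k_{1}}\cdots t_{r}^{k_{r}}$ in $\det(I-TB)^{-\alpha}$. It is a
polynomial in the $G(x_{i},x_{j})$, $i\neq j$, so it belongs to $L^{2}(S^{r})$.
The set where two centers are closer than $\sqrt{\eps}$ has measure $O(\eps)$.
On this set the integral of $F$ is $O^{\ast}(\eps)$, and that of $|\Phi|$ is
$O(\sqrt{\eps})$ by the Cauchy--Schwarz inequality. Consequently, for continuous
$f_{i}$ supported in $S$ and bounded by $1$,
\begin{equation}
\E\prod_{i=1}^{r}Z_{k_{i},\eps_{i}}(f_{i})
=\int\Phi(x_{1},\ldots,x_{r})\prod_{i=1}^{r}f_{i}(x_{i})\,dx_{i}
+O^{\ast}(\sqrt{\eps}). \label{mom}
\end{equation}

The main term does not depend on the radii. For $r$ even and
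$\delta\in[\eps/2,\eps]$, it cancels in the binomial expansion of
$\E(Z_{k,\eps}(f)-Z_{k,\delta}(f))^{r}$, so that for $f$ supported in $S$,
\begin{equation}
\|Z_{k,\eps}(f)-Z_{k,\delta}(f)\|_{L^{r}}
=O^{\ast}(\eps^{1/(2r)})\,\|f\|_{\infty}. \label{rate}
\end{equation}
Summing along the radii $2^{-j}\eps$ extends (\ref{rate}) to all $\delta<\eps$,
which proves the convergence. For $r=2$ we have
$\det(I-TB)^{-\alpha}=(1-t_{1}t_{2}G(x_{1},x_{2})^{2})^{-\alpha}$, and the
covariance follows from (\ref{mom}) and the binomial series.
\end{proof}

We can now describe the uncorrected polynomials. Note that
$\langle\Lt^{0},f\rangle=\int f$.

\begin{corollary}
For $k\geq0$ and $f\in C_{c}(D)$, in every $L^{p}$, $p<\infty$,
\[
\int f(x)\,Q_{k}^{\alpha,\sigma_{\eps}^{x}}(X_{\eps}^{x})\,dx
-\sum_{j=2}^{k}\langle\Lt^{k-j},m_{j,\eps}f\rangle
\ \longrightarrow\ \langle\Lt^{k},f\rangle.
\]
For $k=2$, the first integral converges to
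$\langle\Lt^{2},f\rangle+\frac{\alpha}{24}\int f$.
\end{corollary}

\begin{proof}
By (\ref{QR}) the integral equals $\sum_{j}Z_{k-j,\eps}(m_{j,\eps}f)$, where
$m_{0}=1$, $m_{1}=0$ and $m_{j}=O^{\ast}(1)$. Let $\delta\to0$ in (\ref{rate})
and apply the result to each term. For $k=2$ use Proposition \ref{mean}.
\end{proof}

Finally let $\alpha=N/2$, with $N$ a positive integer, and let $\phi$ be a
vector of $N$ independent Gaussian free fields with covariance $G$. For a
centered Gaussian variable $\xi$ of variance $\sigma$, set
$\wick{\xi^{n}}=\sigma^{n/2}H_{n}(\xi/\sqrt{\sigma})$, where $H_{n}$ is the
monic Hermite polynomial. Polynomials in independent variables are Wick ordered
in each variable separately. The Wick power $\wick{|\phi|^{2k}}(f)$ is the
$L^{2}$ limit of $\int f(x)\wick{|\phi(\pi_{\eps}^{x})|^{2k}}\,dx$ (cf.\
\cite{Sim}; the existence of the limit also follows from the next proof). The
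computation above yields the identification stated in \cite{LJ}:

\begin{proposition}
For $\alpha=N/2$, the families $\langle\Lt^{k},f\rangle$ and
$\frac{1}{2^{k}k!}\wick{|\phi|^{2k}}(f)$, indexed by $k\geq1$ and
$f\in C_{c}(D)$, are equal in law.
\end{proposition}

\begin{proof}
Let $\psi$ be a vector of $N$ independent centered Gaussian fields on a compact
space, with the same continuous covariance $K$, and let $\chi$ be a finite
signed measure. Then $\frac12\int\wick{|\psi|^{2}}\,d\chi$ has the cumulants
(\ref{cum}), with $K$ in place of $G$. This is Wick's formula: $n$ squares have
$2^{n-1}(n-1)!$ connected pairings, and each of them is a cycle.

Take $\psi=\phi\ast\rho_{\eta}$ and let $\eta\to0$ as in Section \ref{cumul}. We
get a field $\frac12\wick{|\phi|^{2}}(\chi)$, linear in $\chi\in\mathcal{M}$,
which satisfies (\ref{cum}). These cumulants determine the law, because
$c_{n}(\chi)$ is the trace of the $n$-th power of a Hilbert--Schmidt operator
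and so grows at most geometrically. We may therefore assume that
$X_{\eps}^{x}=\frac12\wick{|\phi|^{2}}(\pi_{\eps}^{x})$.

Now $Y_{\eps}^{x}=\frac12\wick{|\phi(\pi_{\eps}^{x})|^{2}}$ is a centered gamma
variable. By (\ref{Q}) and the classical identity
$H_{2n}(s)=(-2)^{n}n!\,L_{n}^{(-1/2)}(s^{2}/2)$,
\[
\frac{e^{uY_{\eps}^{x}}}{\E\,e^{uY_{\eps}^{x}}}
=\prod_{j=1}^{N}\frac{e^{u\phi_{j}(\pi_{\eps}^{x})^{2}/2}}
{(1+\sigma_{\eps}^{x}t)^{1/2}}
=\sum_{k\geq0}\frac{t^{k}}{2^{k}k!}\wick{|\phi(\pi_{\eps}^{x})|^{2k}}.
\]
In the proof of Theorem \ref{main}, take $r=2$ and replace one or both of the
$X_{i}$ by $Y_{i}$. Apply Wick's formula on the disjoint union of the two
circles, with $\psi$ equal to the constant $\phi(\pi_{i})$ on a replaced circle
and to $\phi\ast\rho_{\eta}$ otherwise, and let $\eta\to0$. This gives
(\ref{logF}) again, except that each factor $G$ is averaged under $\pi_{i}$ in
every argument belonging to a replaced circle $i$. Such averaging preserves
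positivity, (\ref{step}), Lemma \ref{green} b) and, by Jensen's inequality,
Lemma \ref{green} c). Nothing else was used to obtain (\ref{mom}).

Set $Z=Z_{k,\eps}(f)$ and
$W=\frac{1}{2^{k}k!}\int f(x)\wick{|\phi(\pi_{\eps}^{x})|^{2k}}\,dx$. We have
shown that $\E Z^{2}$, $\E ZW$ and $\E W^{2}$ have the same limit. Hence
$Z-W\to0$ in $L^{2}$, for every $k$ and $f$.
\end{proof}

\subsubsection*{Final remarks:}

\begin{enumerate}
\item[a)] The step which fails in \cite{LJ} is the replacement by
$\sigma_{\eps}^{x}$ of every Green function joining two points of the same
circle. It is legitimate in a cycle which also visits another circle. For a
cycle lying on one circle, (\ref{zeta}) shows that the error does not tend
to~$0$.

\item[b)] The corrected polynomials can be chosen to depend only on $\alpha$ and
$\sigma$, as the $Q_{k}$ do. Insert (\ref{zeta}) in (\ref{R}) and drop the error
term. The coefficients of $R_{k}$ change by $O^{\ast}(\eps)$, while the moments
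of $X_{\eps}^{x}$ are $O^{\ast}(1)$, so the limits are the same. Since
$\log\Gamma(1-z)=\gamma z+\sum_{n\geq2}\zeta(n)z^{n}/n$, with $\gamma$ Euler's
constant, the generating function becomes
\[
\frac{e^{u(w+\alpha\sigma)}}{(1+\sigma t)^{\alpha}}
\left(\frac{e^{\gamma u/2\pi}}{\Gamma(1-u/2\pi)}\right)^{2\alpha},
\qquad u=\frac{t}{1+\sigma t}.
\]
The second factor is the whole correction.

\item[c)] Letting $\eps\to0$ in (\ref{mom}) gives all the joint moments of the
fields $\Lt^{k}$. Their kernels are the coefficients of $\det(I-TB)^{-\alpha}$.
This is the generating function for the moments of the occupation field on a
finite graph \cite{LJ}, with the diagonal of the Green matrix set to zero.
\end{enumerate}

\end{document}
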